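\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Star}{\mathrm{Star}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Domains with finitely many star operations]{The structure of integral domains with finitely many star operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Star operations, Jaffard families, divisorial domains, Pr\"ufer domains, integral closure}
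\subjclass[2020]{13A15, 13B22, 13F05, 13G05}

\begin{document}

\begin{abstract}
We show that an arbitrary integral domain with finitely many star operations has a Jaffard family consisting of local divisorial domains and at most one further ring, which is semilocal and has Pr\"ufer integral closure with nonzero conductor. In particular, Heinzer's question on the integral closure, which has a negative answer for domains with one star operation, has a positive answer for local domains with any other finite number of them. As an application, we characterize the domains with exactly two star operations.
\end{abstract}

\maketitle

\section{Introduction}
A domain $R$ has only one star operation exactly when it is \emph{divisorial}, that is, when all its nonzero ideals are divisorial. In 1968, Heinzer \cite{heinzer} proved that such a domain is $h$-local, and that it is Pr\"ufer if it is integrally closed. He asked whether its integral closure is always Pr\"ufer; Tran \cite{tran} has recently given a local counterexample. Houston, Mimouni and Park began the study of the domains for which the set $\Star(R)$ of star operations is finite. They characterized the integrally closed ones \cite{hmp-ic}, showed that the Noetherian ones have dimension one \cite{hmp-noeth} (see also \cite{hp}), and described the members of both classes with at most two star operations \cite{hmp-two}. Spirito \cite{spirito} isolated the mechanism behind their reductions: if $\Theta$ is a Jaffard family of $R$, then $\Star(R)$ is the product of the sets $\Star(T)$, for $T\in\Theta$. This requires a Jaffard family to be known in advance, as happens for one-dimensional Noetherian domains and for several classes of Pr\"ufer domains \cite{spirito,spirito-semiloc}. To our knowledge, no structure theorem has been available for an arbitrary domain with finitely many star operations.

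In this paper we prove such a theorem (Theorem \ref{teor:main}), assuming only that $\Star(R)$ is finite. We show that $R$ has finite character and a canonical Jaffard family. All members of this family are local divisorial domains, except for at most one semilocal ring $T$, which carries all the star operations of $R$. Moreover, the integral closure $\overline{T}$ is a semilocal Pr\"ufer domain, and $(T:\overline{T})\neq(0)$. In particular,
\begin{quote}
\emph{if $R$ is local and $1<|\Star(R)|<\infty$, then $\overline{R}$ is a Pr\"ufer domain and $(R:\overline{R})\neq(0)$.}
\end{quote}
Both conclusions can fail when $|\Star(R)|=1$. Thus, among local domains with finitely many star operations, only divisorial ones can be counterexamples to Heinzer's question.

The proof starts from the observation that finiteness bounds the distance between $I$ and $I^v$ uniformly in $I$ (Section \ref{sect:bound}). This lets us extend Heinzer's $h$-locality argument and obtain the Jaffard family (Section \ref{sect:jaffard}). The main step is in Section \ref{sect:conductor}: if $\overline{T}$ had zero conductor, a suitable quotient of $T$ would be self-injective, and this would force a given nondivisorial ideal to be divisorial. The Pr\"ufer property is deduced in Section \ref{sect:closure}. Finally, we show that a domain with at most three star operations is $h$-local, and we characterize those with exactly two, without Noetherian or integral closure hypotheses (Section \ref{sect:few}).

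\section{Preliminaries and notation}
Throughout, $R$ is an integral domain that is not a field, $K$ is its quotient field and $\overline{R}$ is its integral closure. Local and semilocal rings need not be Noetherian, and fractional ideals are nonzero. We write $(I:J):=\{x\in K\mid xJ\subseteq I\}$, $I^{-1}:=(R:I)$ and $I^v:=(I^{-1})^{-1}$. \emph{The symbols $I^{-1}$ and $I^v$ always refer to $R$}, even when $I$ is an ideal of an overring. Recall that $(\sum I_\alpha)^{-1}=\bigcap I_\alpha^{-1}$ and $(II^{-1})^{-1}=(I^v:I^v)$.

A \emph{star operation} is an extensive, order-preserving and idempotent map $I\mapsto I^\ast$ on the fractional ideals, with $R^\ast=R$ and $(xI)^\ast=xI^\ast$ for $0\neq x\in K$. It is determined by its closed ideals, which include the divisorial ones \cite[Sections 32 and 34]{gilmer}. We say that $R$ is \emph{star-finite} if $\Star(R)$ is finite.

Suppose that each fractional ideal $I$ is assigned an $R$-submodule $I^\sharp\supseteq I$ of $K$, in such a way that $(xI)^\sharp=xI^\sharp$ and that $I\subseteq J^\sharp$ implies $I^\sharp\subseteq J^\sharp$. Then $I\mapsto I^v\cap I^\sharp$ is a star operation. All the operations we construct are of this familiar form (compare \cite{hmp-two,hmp-noeth}).

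An overring $T$ of $R$ is \emph{fractional} if its conductor $\cc:=(R:T)$ is nonzero. Every $T$-module contained in $R$ is contained in $\cc$. If $I$ is a fractional ideal of $T$, so are $I^{-1}$ and $I^v$. Moreover, $T^v=(\cc:\cc)$ is again a fractional overring.

A set $\Theta$ of flat overrings of $R$, with $K\notin\Theta$, is a \emph{Jaffard family} \cite[Section 6.3]{fhl} if and only if it satisfies the following three conditions \cite[Proposition 4.3]{spirito}: $I=\bigcap_{T\in\Theta}IT$ for every ideal $I$; each nonzero element of $R$ is a unit in all but finitely many $T\in\Theta$; and $TU=K$ for distinct $T,U\in\Theta$. In this case, for every $T\in\Theta$:
\begin{enumerate}[(J1)]
\item $T\cdot\bigcap_{U\neq T}U=K$ \cite[Proposition 4.2]{spirito};
\item $(I:J)T=(IT:JT)$ for all fractional ideals $I,J$ \cite[Lemma 5.3]{spirito}, so that the divisorial closure of $IT$ over $T$ is $I^vT$;
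\item $\Star(R)$ is order-isomorphic to $\prod_{U\in\Theta}\Star(U)$ \cite[Theorem 5.4]{spirito}.
\end{enumerate}
A domain has \emph{finite character} if every nonzero element lies in only finitely many maximal ideals. It is \emph{$h$-local} if, in addition, every nonzero prime lies in only one maximal ideal; equivalently, if $\{R_M\mid M\in\Max(R)\}$ is a Jaffard family.

\section{Star-finite domains}\label{sect:bound}
Each fractional ideal $J$ generates a star operation
\begin{equation*}
v_J\colon I\longmapsto I^v\cap(J:(J:I)),
\end{equation*}
which closes $J$ and does not change if $J$ is replaced by $xJ$. These operations come from \cite{hhp}, and the question of when two of them agree is studied in \cite{spirito-princ}. We need the following consequence of their being equal.

\begin{lemma}\label{lemma:yz}
Suppose $v_I=v_J$, and let $x\in I^v\setminus I$. Then there are $y\in(J:I)$ and $z\in(I:J)$ such that $yzx\notin I$.
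\end{lemma}
\begin{proof}
Since $I$ is $v_J$-closed, $x\notin(J:(J:I))$. Thus $yx\notin J$ for some $y\in(J:I)$. However, $yx\in(yI)^v\subseteq J^v$. Since $J$ is $v_I$-closed, the same argument gives $z\in(I:J)$ with $zyx\notin I$.
\end{proof}

\begin{defin}\label{def:bound}
A nonzero $a\in R$ is a \emph{bound} for $R$ if, for every fractional ideal $I$:
\begin{enumerate}[(a)]
\item $aI^v\subseteq I$;
\item for every $x\in I^v\setminus I$, there is $u\in(I:I)\cap a^{-1}II^{-1}$ with $ux\notin I$.
\end{enumerate}
\end{defin}

Every nonzero multiple of a bound is a bound.

\begin{prop}\label{prop:bound}
A star-finite domain has a bound.
\end{prop}
\begin{proof}
Choose integral ideals $J_1,\ldots,J_n$ such that each $v_I$ equals some $v_{J_i}$, and a nonzero $a\in J_1\cap\cdots\cap J_n$. Given $I$, let $J$ be one of these ideals with $v_I=v_J$.

If $y\in(J:I)$, then $ayI^v\subseteq aJ^v\subseteq aR\subseteq J$. Hence $aI^v\subseteq I^v\cap(J:(J:I))=I$, which is (a). For (b), take $y,z$ as in Lemma \ref{lemma:yz} and put $u:=yz\in(I:I)$. Since $a\in J\subseteq R$, we have $y\in I^{-1}$ and $az\in I$; so $au\in II^{-1}$.
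\end{proof}

The next lemma replaces the AB-5* property of divisorial domains \cite{bs,bazzoni}.

\begin{lemma}\label{lemma:ab5}
Let $a$ be a bound for $R$, and let $Q_1,Q_2,\ldots$ be integral ideals of a fractional overring, with nonzero intersection. Suppose that
\begin{equation*}
z\in\bigcap_{i\leq n}Q_i+\bigcap_{i>n}Q_i\qquad\text{for every }n\geq1.
\end{equation*}
Then $a^3z\in Q_i$ for all large $i$.
\end{lemma}
\begin{proof}
Put $I_n:=\bigcap_{i\leq n}Q_i$, $I:=\bigcap_nI_n$, $J:=\bigcup_n\bigcap_{i>n}Q_i$ and $S:=\bigcup_nI_n^{-1}$. These are fractional ideals, and $I\subseteq J$. We have $S^{-1}=\bigcap_nI_n^v\subseteq a^{-1}I$. Therefore $aI^{-1}\subseteq S^v$, and $a^2I^{-1}\subseteq S$.

Let $y\in J^{-1}\subseteq I^{-1}$. Then $a^2y\in I_n^{-1}\cap J^{-1}$ for some $n$. As $z\in I_n+J$, we get $a^2yz\in R$. Thus $a^2z\in J^v$, and $a^3z\in J$.
\end{proof}

\section{Critical ideals and Jaffard families}\label{sect:jaffard}
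We shall need the results of this section for the fractional overrings of $R$, and not only for $R$ itself.

\begin{defin}
Let $T$ be a fractional overring of $R$ and let $N\in\Max(T)$. A fractional ideal $I$ of $T$ is \emph{divisorial at $N$} if $I^vT_N=IT_N$. We say that $N$ is \emph{critical} if some fractional ideal of $T$ is not divisorial at $N$.
\end{defin}

\begin{lemma}\label{lemma:critical}
If a fractional overring $T$ has $m$ distinct critical maximal ideals, then $|\Star(R)|\geq2^m$.
\end{lemma}
\begin{proof}
For a critical $N$, choose a fractional ideal $I$ of $T$ and $x\in I^v\setminus IT_N$, and put $L_N:=I^v\cap(I+Nx)T_N$. Then $x\in L_N^v\setminus L_N$ and $Nx\subseteq L_N$.

For a set $\Sigma$ of critical ideals, consider the star operation
\begin{equation*}
J\longmapsto J^v\cap\bigcap_{N'\in\Sigma}JT_{N'}.
\end{equation*}
If $N\in\Sigma$, it closes $L_N$. If $N\notin\Sigma$, then $x\in L_NT_{N'}$ for all $N'\in\Sigma$, so it does not. Hence different sets $\Sigma$ give different operations.
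\end{proof}

The next two lemmas adapt Heinzer's proof that divisorial domains are $h$-local \cite{heinzer}.

\begin{lemma}\label{lemma:heinzer}
Let $T=T^v$ be a fractional overring, and let $N\in\Max(T)$ be noncritical. If $\{I_\alpha\}$ is a family of integral ideals of $T$ with nonzero intersection, none of them contained in $N$, then the ideal $\bigcap I_\alpha^v$ of $T$ is not contained in $N$.
\end{lemma}
\begin{proof}
Let $\cc:=(R:T)$ and $S:=\sum I_\alpha^{-1}$, a fractional ideal of $T$. Since $I_\alpha I_\alpha^{-1}\subseteq\cc$ and $I_\alpha\nsubseteq N$, we have $S\subseteq\cc T_N$. As $N$ is noncritical, $S^v\subseteq\cc T_N$.

Suppose $S^{-1}=\bigcap I_\alpha^v\subseteq N$. Then $N^{-1}\subseteq S^v\subseteq\cc T_N$. Since also $NN^{-1}\subseteq\cc$, it follows that $N^{-1}=\cc$. Thus $N^v=T$, and $N$ is critical, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:prime}
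Let $R$ be star-finite, let $T=T^v$ be a fractional overring, and let $N\in\Max(T)$ be noncritical. A nonzero prime $P\subseteq N$ lies in no other maximal ideal of $T$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:heinzer}, there is $y\in T\setminus N$ such that $y\in(P+\sigma T)^v$ for all $\sigma\in T\setminus N$. Fix such a $\sigma$. Two of the star operations
\begin{equation*}
I\longmapsto I^v\cap\bigl(IT+\sigma^i(IT)^v\bigr),\qquad i\geq0,
\end{equation*}
coincide, say those of indices $i<j$. Apply them to $I:=P+\sigma^jT$. As $I^v\subseteq T$, we obtain $I+\sigma^iI^v=I+\sigma^jI^v=I$. Hence $\sigma^iy\in P+\sigma^jT$, and so $y\in P+\sigma T$, because $P$ is prime and $\sigma\notin P$.

Taking $\sigma=y^2$ shows that $y$ is a unit modulo $P$. Therefore every $\sigma\in T\setminus N$ is a unit modulo $P$.
\end{proof}

\begin{teor}\label{teor:fc}
If $R$ is star-finite, every fractional overring of $R$ (in particular, $R$ itself) has finite character.
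\end{teor}
\begin{proof}
Suppose that a nonzero element $x$ of a fractional overring $T$ lies in infinitely many maximal ideals. By Lemma \ref{lemma:critical}, infinitely many of them are noncritical. If $N$ is noncritical, then $T^v\subseteq T_N$, so $NT_N\cap T^v$ is a maximal ideal of $T^v$ lying over $N$. Thus $x$ lies in infinitely many maximal ideals of $T^v$, and we may assume $T=T^v$.

Let $N_1,N_2,\ldots$ be distinct noncritical maximal ideals containing $x$. Let $a$ be a bound for $R$, and put $Q_i:=a^3xT_{N_i}\cap T$. Then $Q_i^v\subseteq Q_iT_{N_i}\cap T=Q_i$. The minimal primes of $Q_i$ are contained in $N_i$. By Lemma \ref{lemma:prime}, $N_i$ is therefore the only maximal ideal containing $Q_i$.

By Lemma \ref{lemma:heinzer}, $\bigcap_{i>n}Q_i\nsubseteq N_j$ whenever $j\leq n$. Hence $\bigcap_{i\leq n}Q_i+\bigcap_{i>n}Q_i=T$ for every $n$. Lemma \ref{lemma:ab5} now gives $a^3\in a^3xT_{N_i}$ for large $i$, which is impossible since $x\in N_i$.
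\end{proof}

Denote by $\crit$ the set of critical maximal ideals of $R$; it is empty exactly when $R$ is divisorial. If $\crit$ is finite and nonempty, then $R_\crit:=\bigcap_{M\in\crit}R_M$ is a semilocal localization of $R$, whose maximal ideals are the extensions of the members of $\crit$.

\begin{teor}\label{teor:jaffard}
Let $R$ be star-finite and not divisorial. Then $2^{|\crit|}\leq|\Star(R)|$, and
\begin{equation*}
\Theta:=\{R_\crit\}\cup\{R_M\mid M\in\Max(R)\setminus\crit\}
\end{equation*}
is a Jaffard family of $R$. Moreover, $R_M$ is divisorial for $M\notin\crit$, $\Star(R)\simeq\Star(R_\crit)$, and all maximal ideals of the domain $R_\crit$ are critical.
\end{teor}
\begin{proof}
The inequality is Lemma \ref{lemma:critical}. The members of $\Theta$ are localizations of $R$, and each maximal ideal survives in one of them; so $I=\bigcap_{T\in\Theta}IT$ for all $I$. Local finiteness follows from Theorem \ref{teor:fc}. By Lemma \ref{lemma:prime}, no nonzero prime of $R$ survives in two distinct members $T,U$, so the localization $TU$ is $K$. Hence $\Theta$ is a Jaffard family. The remaining claims follow from (J2) and (J3).
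\end{proof}

\section{The conductor}\label{sect:conductor}
In view of Theorem \ref{teor:jaffard}, \emph{we assume in this section that $R$ is star-finite and that all its maximal ideals are critical}. Thus $R$ is semilocal; let $r:=|\Max(R)|$. Our aim is to prove that $\overline{R}$ is fractional.

If $I$ is not divisorial at $M$ and $x\in I^v\setminus IR_M$, then $x\notin I+Mx$. Replacing $I$ by $I+Mx$ and scaling, we find for each $M$ an integral ideal $I_M$ and an element $x_M$ such that
\begin{equation}\label{eq:witness}
x_M\in I_M^v\setminus I_M,\qquad Mx_M\subseteq I_M.
\end{equation}
Fix a bound $c\in\Jac(R)$ belonging to every $I_M$.

We first study the set $\mathcal{W}:=\{w\in R[1/c]\mid w^2\in R\}$. For $w\in\mathcal{W}$, put
\begin{equation*}
o_M(w):=\min\{j\geq0\mid c^jw\in R_M\},\qquad B:=R+Rw,\qquad\cc:=(R:B).
\end{equation*}
Then $B$ is a ring, $\cc=\{t\in R\mid tw\in R\}$ is divisorial, $\cc^{-1}=B^v$ and $\cc B^v=\cc$. Also, $c^j\in\cc R_M$ if and only if $j\geq o_M(w)$. Consequently, for a fractional ideal $L$,
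\begin{align}
c^i\cc\subseteq L\subseteq c^{-j}\cc\quad&\Longrightarrow\quad LL^{-1}\subseteq c^{-i-j}\cc,\label{eq:trace1}\\
c^iB\subseteq L\subseteq B^v\quad&\Longrightarrow\quad LL^{-1}\subseteq c^{-i}\cc.\label{eq:trace2}
\end{align}
The next two lemmas show that, when $o_M(w)$ is large, all ideals close to $\cc$ or to $B$ are divisorial at $M$.

\begin{lemma}\label{lemma:nearc}
Let $i\geq1$ and $o_M(w)\geq2i+4$. If $c^i\cc\subseteq I\subseteq\cc$, then $I$ is divisorial at $M$.
\end{lemma}
\begin{proof}
Suppose not. Enlarging $I$ inside $I^v\subseteq\cc$, we may assume that there is $x\in I^v\setminus I$ with $Mx\subseteq I$. Let $o:=o_M(w)$, choose $\sigma\in R\setminus M$ with $\sigma c^ow\in R$, and put $x':=\sigma c^{o-1}$. Then
\begin{equation}\label{eq:xprime}
cx'\in\cc,\qquad x'\notin\cc R_M,\qquad c^{-i-2}\cc x'\subseteq c^i\cc\subseteq I.
\end{equation}
By Definition \ref{def:bound}(b) and \eqref{eq:trace1}, there is $u\in(I:I)\cap c^{-i-1}\cc$ with $ux\notin I$. As $ux'\in I$, it follows that $x\notin I+Rx'$.

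Let $L:=I+R(x-x')$. We claim that $x\notin L$. Indeed, suppose $x=z+t(x-x')$, with $z\in I$ and $t\in R$. Then $tx'\in\cc$, so $t\in M$ by \eqref{eq:xprime}. Thus $tx\in I$ and $x\in I+Rx'$, which we have excluded.

Hence $x\in L^v\setminus L$, and $c^i\cc\subseteq L\subseteq c^{-1}\cc$. As before, there is $u'\in(L:L)\cap c^{-i-2}\cc$ with $u'x\notin L$. However, $u'x=u'(x-x')+u'x'\in L$ by \eqref{eq:xprime}, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:nearB}
Let $i\geq1$ and $o_M(w)\geq2i+4$. If $c^iB\subseteq I\subseteq B$, then $I$ is divisorial at $M$.
\end{lemma}
\begin{proof}
Suppose $x\in I^v\setminus IR_M$. Let $E$ be the injective hull of $R/M$, let $\eps$ generate its socle, and put $s:=c^i\in I$. We construct two linear maps $K\to E$, and from them two elements of $K$ that fail to commute.

Since $x\notin I+Mx$, there is a linear map $\phi\colon K\to E$ with
\begin{equation*}
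\phi(I+Mx)=0,\qquad\phi(x)=\eps.
\end{equation*}
Next, $s\notin c^{-i-3}\cc+c^iMB$. Otherwise $c^{2i+3}(1-\beta)\in\cc$ for some $\beta\in MB$. As $B$ is integral over $R$, the element $1-\beta$ is a unit of $BR_M$; so $c^{2i+3}\in\cc R_M$, contrary to the hypothesis. Thus there is a linear map $\psi\colon K\to E$ with
\begin{equation*}
\psi(c^{-i-3}\cc+c^iMB)=0,\qquad\psi(s)=\eps.
\end{equation*}
Put $L:=B^v\cap\ker\phi$ and $L':=B^v\cap\ker(\phi+\psi)$. Then $L\supseteq I\supseteq c^iB$ and $L'\supseteq c^iMB\supseteq c^{i+1}B$. Both $L^v$ and $(L')^v$ are contained in $B^v$.

We have $x\in L^v\setminus L$. By Definition \ref{def:bound}(b) and \eqref{eq:trace2}, there is $p\in(L:L)\cap c^{-i-1}\cc$ with $px\notin L$. As $px\in B^v$ and $Mpx\subseteq L$, the element $\phi(px)$ generates the socle of $E$. After multiplying $p$ by an element of $R$, we may assume $\phi(px)=\eps$.

Since $\cc B^v=\cc$, the map $\psi$ vanishes on $pB^v$. It follows that
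\begin{equation*}
pL\subseteq L',\qquad px\in(pL)^v\setminus L',\qquad Mpx\subseteq L',\qquad s-px\in L'.
\end{equation*}
Applying the same argument to $L'$ and $px$, we find $q\in(L':L')\cap c^{-i-2}\cc$ with $(\phi+\psi)(qpx)=\eps$. Note that $\psi(qs)=\psi(pqs)=0$, because $qs$ and $pqs$ lie in $c^{-i-3}\cc$.

We now compute $\phi(pqs)$ in two ways. From $q(s-px)\in L'$ we get $\phi(qs)=(\phi+\psi)(qs)=\eps$. As $qs\in B^v$, this gives $qs-x\in L$. Hence $p(qs-x)\in L$, and
\begin{equation*}
\phi(pqs)=\phi(px)=\eps.
\end{equation*}
On the other hand, $ps\in pL\subseteq L'$, so $qps\in L'$ and $\phi(qps)=-\psi(qps)=0$. This is a contradiction.
\end{proof}

For a ring $\Lambda$ and a submodule $X\subseteq\Lambda^2$, let $X^\perp$ be its orthogonal under the standard bilinear form. The graph argument in the next proof is classical in the theory of dual rings (see \cite{ny}).

\begin{lemma}\label{lemma:dual}
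Suppose that $X^{\perp\perp}=X$ for every submodule $X$ of $\Lambda^2$.
\begin{enumerate}[(a)]
\item Every simple $\Lambda$-module embeds in $\Lambda$.
\item If $H\subseteq\Lambda^2$ and $Y$ is a submodule of $\Hom(H,\Lambda)$ that separates the points of $H$, then $Y=\Hom(H,\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mathfrak{m}$ is a maximal ideal, then $(\mathfrak{m}\times\Lambda)^\perp\neq0$, so $\mathfrak{m}$ has nonzero annihilator. This proves (a).

We show next that $\Lambda$ is self-injective. Let $f$ be a linear map from an ideal of $\Lambda$ to $\Lambda$, and let $\Gamma\subseteq\Lambda^2$ be its graph. The second coordinates of the elements of $\Gamma^\perp$ form an ideal $\mathfrak{b}$. If $\gamma\mathfrak{b}=0$, then $(0,\gamma)\in\Gamma^{\perp\perp}=\Gamma$, so $\gamma=0$. By (a), $\mathfrak{b}=\Lambda$. Thus some $(\alpha,1)$ lies in $\Gamma^\perp$, and $f$ is multiplication by $-\alpha$. Baer's criterion applies.

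For (b), identify $\Lambda^2$ with its dual, and let $Y'$ be the module of forms whose restriction to $H$ lies in $Y$. Since $Y'\supseteq H^\perp$, we have $(Y')^\perp\subseteq H$. Every form on $H$ extends to $\Lambda^2$, and $Y$ separates points; so $(Y')^\perp=0$. Hence $Y'=\Lambda^2$, and $Y=\Hom(H,\Lambda)$.
\end{proof}

\begin{prop}\label{prop:squares}
We have $c^{18r}\mathcal{W}\subseteq R$.
\end{prop}
\begin{proof}
Let $w\in\mathcal{W}$ and $n:=\max_Mo_M(w)$, so that $c^nw\in R$. Suppose $n\geq18r$. The $r$ open intervals $(n-j,n-j+6)$, for $j=6,12,\ldots,6r$, are disjoint and do not contain $n$. Hence we can choose $j$ so that its interval contains none of the numbers $o_M(w)$. Put
\begin{equation*}
w':=c^{n-j}w,\qquad B':=R+Rw',\qquad\cc':=(R:B'),\qquad\Lambda:=R/\cc'.
\end{equation*}
Then $w'\in\mathcal{W}$ and $\cc+c^jR\subseteq\cc'$. Let $\Sigma$ be the set of maximal ideals containing $\cc'$, that is, those with $o_M(w)>n-j$. It is nonempty, and by the choice of $j$,
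\begin{equation}\label{eq:gap}
o_M(w')\geq6\quad\text{and}\quad o_M(w)\geq n-j+6\geq2j+4\qquad(M\in\Sigma).
\end{equation}

\emph{Step 1: the submodule of $K/R$ killed by $\cc'$ is isomorphic to $\Lambda$.} This submodule is $(B')^v/R$. The ideal $B'$ is divisorial at each $M\in\Sigma$, by \eqref{eq:gap} and Lemma \ref{lemma:nearB} with $i=1$. If $M\notin\Sigma$, then $(B')^v=(R:\cc')\subseteq R_M$. Thus $(B')^v=B'$, and $B'/R\simeq\Lambda$ is generated by the class of $w'$.

Fix this isomorphism. Whenever $\cc'J\subseteq L\subseteq J$, multiplication by $y\in L^{-1}$ gives a map $J/L\to K/R$, which we can now regard as a $\Lambda$-linear form on $J/L$. These forms separate the points of $J/L$ exactly when $L^v\cap J=L$.

\emph{Step 2: $\Lambda$ satisfies the hypothesis of Lemma \ref{lemma:dual}.} If $\alpha+\beta w=0$ with $\alpha,\beta\in R$, then $\beta\in\cc$ and $\alpha=-\beta w\in\cc$. Since $\cc\subseteq\cc'$, the module $B/\cc'B$ is free over $\Lambda$ with basis $1,w$.

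A submodule $X\subseteq\Lambda^2$ thus corresponds to an ideal $L$ with $c^jB\subseteq\cc'B\subseteq L\subseteq B$. For $M\in\Sigma$, this ideal is divisorial at $M$, by \eqref{eq:gap} and Lemma \ref{lemma:nearB} with $i=j$. For $M\notin\Sigma$, we have $LR_M=BR_M$. Hence $L^v\cap B=L$. By Step 1, the linear forms separate the points of $\Lambda^2/X$; that is, $X^{\perp\perp}=X$.

\emph{Step 3: the contradiction.} Choose $M\in\Sigma$, and write $I:=I_M$ and $x:=x_M$, as in \eqref{eq:witness}. Put $J:=I+Rx\subseteq R$ and $Z:=I\cap\cc'$. Then $\cc'J\subseteq Z$. By Lemma \ref{lemma:dual}(a), there are embeddings
\begin{equation*}
J/Z\hookrightarrow J/I\oplus R/\cc'\simeq R/M\oplus\Lambda\hookrightarrow\Lambda^2.
\end{equation*}
As $c\in I$, we have $c\cc'\subseteq Z\subseteq\cc'$. By \eqref{eq:gap} and Lemma \ref{lemma:nearc}, applied to $w'$ with $i=1$, the ideal $Z$ is divisorial at each $N\in\Sigma$. For $N\notin\Sigma$, we have $ZR_N=IR_N=JR_N$. Thus $Z^v\cap J=Z$.

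By Step 1 and Lemma \ref{lemma:dual}(b), every linear form on $J/Z$ is induced by an element of $Z^{-1}$. Apply this to the form $J/Z\to J/I\simeq R/M\hookrightarrow\Lambda$. We obtain $y\in K$ with $yI\subseteq R$ and $yx\notin R$, which contradicts $x\in I^v$.
\end{proof}

\begin{teor}\label{teor:conductor}
If $R$ is star-finite and all its maximal ideals are critical, then $(R:\overline{R})\neq(0)$.
\end{teor}
\begin{proof}
Put $b:=c^{18r}$, a bound in $\Jac(R)$. We first claim that, if $w\in R[1/c]$ and $w^{2^m}\in R$, then $b^2w\in R$. This is clear for $m=0$. For $m>0$, induction applied to $w^2$ gives $b^2w^2\in R$. So $bw\in\mathcal{W}$, and Proposition \ref{prop:squares} proves the claim.

Let $w\in\overline{R}\cap R[1/c]$. Since $R[w]$ is a finite module, some power of $b$ multiplies it into $R$. Hence $(bw)^{2^m}\in R$ for large $m$, and $b^3w\in R$ by the claim.

Finally, let $w\in\overline{R}$ be arbitrary, and put $T:=R[w]$ and $\ff:=(R:T)$. If $z\in(\ff+b^6R)^{-1}=T^v\cap b^{-6}R$, then $bz\in T\cap R[1/c]$, so $b^4z\in R$. Thus $b^4\in(\ff+b^6R)^v$, and $b^5\in\ff+b^6R$. As $b\in\Jac(R)$, it follows that $b^5\in\ff$. Therefore $b^5\overline{R}\subseteq R$.
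\end{proof}

\section{The integral closure}\label{sect:closure}
We now combine Theorem \ref{teor:conductor} with the finite character of fractional overrings.

\begin{teor}\label{teor:prufer}
If $R$ is star-finite and all its maximal ideals are critical, then $\overline{R}$ is a semilocal Pr\"ufer domain.
\end{teor}
\begin{proof}
By Theorem \ref{teor:conductor}, there is a bound $a\in\Jac(R)$ with $a\overline{R}\subseteq R$. All maximal ideals of the fractional overring $\overline{R}$ contain $a$, so $\overline{R}$ is semilocal by Theorem \ref{teor:fc}.

Let $I$ be a finitely generated fractional ideal and let $z\in(II^{-1})^{-1}=(I^v:I^v)$. Then $azI\subseteq I$, so $az\in\overline{R}$ and $a^2z\in R$. Hence $a^2\in(II^{-1})^v$, and $a^3\in II^{-1}$. For $I=R+Rs$, this says that
\begin{equation}\label{eq:partition}
a^3\in(R\cap s^{-1}R)+(R\cap sR)\qquad\text{for every nonzero }s\in K.
\end{equation}

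Suppose that $\overline{R}$ is not Pr\"ufer. Then there are $N\in\Max(\overline{R})$ and a nonzero $t\in K$ with $t,t^{-1}\notin\overline{R}_N$. Over a local integrally closed domain, such an element is not a root of any polynomial with a unit coefficient \cite[Theorem 67]{kaplansky}. Thus every polynomial over $R$ vanishing at $t$ has all its coefficients in $M:=N\cap R$.

Define $f_1:=X$ and $f_{i+1}:=1+f_1\cdots f_i$. These polynomials are monic, nonconstant and pairwise comaximal in $\mathbb{Z}[X]$. Put $g_i:=f_i(t)\neq0$ and $T_i:=R[1/g_i]$. A relation $\sum_{k=0}^m\alpha_kg_i^{-k}=0$ over $R$ gives $\sum\alpha_kf_i^{m-k}\equiv0\bmod M$, which forces every $\alpha_k$ into $M$. Hence $T_i/MT_i$ is a polynomial ring over $R/M$, and has infinitely many maximal ideals. By Theorem \ref{teor:fc}, $T_i$ is not fractional.

Since $\overline{R}$ is fractional, there is $n_i\geq1$ with $a^{14}g_i^{-n_i}\notin\overline{R}$. Choose a valuation overring $V_i$, centered on a maximal ideal of $R$, that does not contain this element. Then $g_i^{n_i}\in a^{14}V_i$, and both $a$ and $g_i$ are nonunits of $V_i$. As $f_i$ is monic, $t\in V_i$. By comaximality, $g_j$ is a unit of $V_i$ for all $j\neq i$.

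Put $Q_i:=a^7V_i\cap R$; all these ideals contain $a^7$. Given $n$, let
\begin{equation*}
s:=a^7\prod_{i\leq n}g_i^{-n_i}.
\end{equation*}
Then $s^{-1}\in a^7V_i$ for $i\leq n$, while $s\in a^7V_i$ for $i>n$. By \eqref{eq:partition},
\begin{equation*}
a^3\in\bigcap_{i\leq n}Q_i+\bigcap_{i>n}Q_i.
\end{equation*}
Lemma \ref{lemma:ab5} gives $a^6\in a^7V_i$ for large $i$. This is impossible, because $a$ is not a unit of $V_i$.
\end{proof}

We can now state the structure theorem.

\begin{teor}\label{teor:main}
Let $R$ be an integral domain with $1<|\Star(R)|<\infty$. Then $R$ has finite character, and it has a Jaffard family $\Theta$ with a distinguished member $T$ such that:
\begin{enumerate}[(a)]
\item every member of $\Theta$ other than $T$ is a local divisorial domain;
\item $T$ has at most $\log_2|\Star(R)|$ maximal ideals, and $\Star(R)\simeq\Star(T)$;
\item $\overline{T}$ is a semilocal Pr\"ufer domain;
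\item $(T:\overline{T})\neq(0)$.
\end{enumerate}
\end{teor}
\begin{proof}
Take the family of Theorem \ref{teor:jaffard}, with $T:=R_\crit$. The domain $T$ is star-finite and all its maximal ideals are critical, so Theorems \ref{teor:conductor} and \ref{teor:prufer} apply to it. Finite character is Theorem \ref{teor:fc}.
\end{proof}

\begin{cor}\label{cor:local}
If $R$ is local and $1<|\Star(R)|<\infty$, then $\overline{R}$ is a semilocal Pr\"ufer domain and $(R:\overline{R})\neq(0)$.
\end{cor}

\begin{cor}\label{cor:localizations}
Let $R$ be star-finite and let $M\in\Max(R)$. Then either $R_M$ is divisorial, or its integral closure is a Pr\"ufer domain with nonzero conductor into $R_M$.
\end{cor}
\begin{proof}
If $M\notin\crit$, then $R_M$ is divisorial. Otherwise $R_M$ is a localization of $R_\crit$, and properties (c) and (d) pass to localizations.
\end{proof}

\begin{oss}
~\begin{enumerate}
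\item The hypothesis $|\Star(R)|>1$ is needed in Corollary \ref{cor:local}. The divisorial domain of \cite{tran} has integral closure $k[[x,y]]$, which is not Pr\"ufer. A one-dimensional Gorenstein local domain with nonreduced completion, such as the ring $D$ of Example \ref{ex:two}, is divisorial and has $(D:\overline{D})=(0)$.
\item Together with Heinzer's results on divisorial domains, Corollary \ref{cor:localizations} recovers two theorems of Houston, Mimouni and Park: a star-finite domain is Pr\"ufer if it is integrally closed \cite{hmp-ic}, and one-dimensional if it is Noetherian \cite{hmp-noeth}.
\item Conditions (c) and (d) do not by themselves make a semilocal domain star-finite. The further conditions required are already intricate in the Noetherian case \cite{hp}, and we do not determine them in general.
\end{enumerate}
\end{oss}

\section{Application to domains with few star operations}\label{sect:few}
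Heinzer's $h$-locality theorem extends to domains with two or three star operations.

\begin{prop}\label{prop:hlocal}
If $|\Star(R)|\leq3$, then $R$ is $h$-local, and $R_M$ is divisorial for all maximal ideals $M$ with at most one exception.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:critical}, there is at most one critical maximal ideal. The claim follows from Theorem \ref{teor:fc}, Lemma \ref{lemma:prime} and (J2).
\end{proof}

The integrally closed and the Noetherian domains with two star operations were characterized in \cite{hmp-two}. Theorem \ref{teor:main} gives a criterion valid for all domains.

\begin{teor}\label{teor:two}
A domain $R$ has exactly two star operations if and only if $R$ is $h$-local, exactly one localization $R_M$ at a maximal ideal is not divisorial, and all nondivisorial fractional ideals of this $R_M$ are isomorphic.
\end{teor}
\begin{proof}
By Proposition \ref{prop:hlocal} and (J3), we may assume that $(R,M)$ is local and not divisorial. If the nondivisorial ideals form one isomorphism class, a star operation is determined by whether it closes this class; so $|\Star(R)|=2$.

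Conversely, suppose $|\Star(R)|=2$. Choose $I$ and $x\in I^v\setminus I$ with $Mx\subseteq I$, and let $E$ be the injective hull of $R/M$. We first construct a \emph{fractional} ideal $C\supseteq I$ such that $x\notin C$ and $K/C$ embeds in $E$.

By Corollary \ref{cor:local}, $\overline{R}$ is a semilocal Pr\"ufer domain and $\ff:=(R:\overline{R})\neq(0)$. By \cite[Proposition 6.2]{spirito}, $\overline{R}$ has a Jaffard family $\{T_1,\ldots,T_m\}$ in which each $T_i$ has a nonzero prime $P_i$ contained in all its maximal ideals. This $P_i$ is the maximal ideal of the valuation ring $(T_i)_{P_i}$. It follows that every nonzero $T_i$-submodule of $K$, other than $K$, is a fractional ideal of $T_i$. Put
\begin{equation*}
U_i:=\ff\cdot\bigcap_{j\neq i}IT_j,
\end{equation*}
with the empty intersection equal to $K$. By (J1), $U_i$ is not fractional. If an $R$-module $X$ with $I\subseteq X\subseteq K$ is not fractional, then $XT_i=K$ for some $i$. In that case $X\supseteq\ff X\overline{R}=\ff\bigcap_jXT_j\supseteq U_i$.

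Choose successively $z_i\in U_i$ outside the fractional ideal $H_i:=I+Rx+\sum_{j<i}Rz_j$. Start with a linear map $\phi\colon K\to E$ that vanishes on $I$ but not on $x$. For $i=1,\ldots,m$ in turn, if $\phi(z_i)=0$, add to $\phi$ a map that vanishes on $H_i$ but not on $z_i$. The kernel $C$ of the resulting map contains $I$, but contains neither $x$ nor any $U_i$. So $C$ is fractional, as required.

Now $x\in C^v\setminus C$, and the class of $x$ generates the essential socle of $K/C$. Let $J$ be any nondivisorial fractional ideal. Neither $v_J$ nor $v_C$ is the $v$-operation, so $v_J=v_C$. By Lemma \ref{lemma:yz}, there are $y\in(J:C)$ and $z\in(C:J)$ with $yzx\notin C$. Multiplication by $yz$ on $K/C$ is injective on the socle, hence injective. This means that $yzC=C$. Therefore $C=zyC\subseteq zJ\subseteq C$, and $J\simeq C$.
\end{proof}

We end with two examples showing that these results are sharp. Let $D$ be a domain with quotient field $F\neq D$, and put $P:=XF[[X]]$ and $R:=D+P$. A fractional ideal $I$ of $R$ can be scaled so that $IF[[X]]=F[[X]]$. Then $I\supseteq IP=P$, so $I=L+P$ for a nonzero $D$-submodule $L$ of $F$. We have $(L+P)^{-1}=(D:_FL)+P$. Hence $L+P$ is divisorial if $L=F$ or if $L$ is a divisorial fractional ideal of $D$, and it is not divisorial if $L\neq F$ is not fractional.

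\begin{ex}
Let $D$ be a principal ideal domain with exactly two maximal ideals $M$ and $N$. Every nonzero submodule of $F$ is isomorphic to $D$, $D_M$, $D_N$ or $F$. Thus $R$ has at most two classes of nondivisorial ideals, and $|\Star(R)|\leq4$. Since $R$ is not $h$-local, $|\Star(R)|=4$ by Proposition \ref{prop:hlocal}. So the number $3$ in that proposition cannot be increased.
\end{ex}

\begin{ex}\label{ex:two}
In Corollary \ref{cor:local}, $\overline{R}$ need not be a finite $R$-module. By \cite{lech}, a complete Noetherian local ring of positive depth containing a field is the completion of a Noetherian local domain. So there is such a domain $D$ with $\widehat{D}\simeq k[[t,e]]/(e^2)$. It is one-dimensional and Gorenstein, hence divisorial, and $F/D$ is the injective hull of $k$. Its integral closure $V$ is a discrete valuation ring with residue field $k$, and is not finite over $D$.

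By Matlis duality, the nonfractional modules $L$ with $D\subseteq L\subsetneq F$ correspond to the ideals $t^ie\widehat{D}$, for $i\geq0$. They therefore form a chain $L_0\subset L_1\subset\cdots$ with simple successive quotients. If $\pi$ is a uniformizer of $V$, the modules $\pi^{-i}V$, for $i\geq0$, form a final segment of this chain. Every $L_j$ can be scaled to contain $V$, so every $L_j$ is isomorphic to $V$. Hence the nondivisorial ideals of $R=D+P$ form a single class, that of $\overline{R}=V+P$. Thus $R$ is a local domain with exactly two star operations, and $\overline{R}$ is not finite over $R$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{bazzoni} S. Bazzoni, \emph{Divisorial domains}, Forum Math. \textbf{12} (2000), 397--419.

\bibitem{bs} S. Bazzoni and L. Salce, \emph{Warfield domains}, J. Algebra \textbf{185} (1996), 836--868.

\bibitem{fhl} M. Fontana, E. Houston and T. Lucas, \emph{Factoring Ideals in Integral Domains}, Lecture Notes of the Unione Matematica Italiana 14, Springer, 2013.

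\bibitem{gilmer} R. Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, 1972.

\bibitem{heinzer} W. Heinzer, \emph{Integral domains in which each non-zero ideal is divisorial}, Mathematika \textbf{15} (1968), 164--170.

\bibitem{hhp} W. Heinzer, J. Huckaba and I. Papick, \emph{$m$-canonical ideals in integral domains}, Comm. Algebra \textbf{26} (1998), 3021--3043.

\bibitem{hmp-two} E. Houston, A. Mimouni and M. H. Park, \emph{Integral domains which admit at most two star operations}, Comm. Algebra \textbf{39} (2011), 1907--1921.

\bibitem{hmp-noeth} E. Houston, A. Mimouni and M. H. Park, \emph{Noetherian domains which admit only finitely many star operations}, J. Algebra \textbf{366} (2012), 78--93.

\bibitem{hmp-ic} E. Houston, A. Mimouni and M. H. Park, \emph{Integrally closed domains with only finitely many star operations}, Comm. Algebra \textbf{42} (2014), 5264--5286.

\bibitem{hp} E. Houston and M. H. Park, \emph{A characterization of local Noetherian domains which admit only finitely many star operations: the infinite residue field case}, J. Algebra \textbf{407} (2014), 105--134.

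\bibitem{kaplansky} I. Kaplansky, \emph{Commutative Rings}, revised edition, University of Chicago Press, 1974.

\bibitem{lech} C. Lech, \emph{A method for constructing bad Noetherian local rings}, in: Algebra, Algebraic Topology and their Interactions, Lecture Notes in Math. 1183, Springer, 1986, 241--247.

\bibitem{ny} W. K. Nicholson and M. F. Yousif, \emph{Quasi-Frobenius Rings}, Cambridge University Press, 2003.

\bibitem{spirito} D. Spirito, \emph{Jaffard families and localizations of star operations}, arXiv:1610.01442.

\bibitem{spirito-semiloc} D. Spirito, \emph{The sets of star and semistar operations on semilocal Pr\"ufer domains}, arXiv:1707.07507.

\bibitem{spirito-princ} D. Spirito, \emph{When two principal star operations are the same}, in: Advances in Rings, Modules and Factorizations, Springer, 2020.

\bibitem{tran} V.-H. Tran, \emph{A divisorial domain with non-Pr\"ufer normalization}, arXiv:2611.11357.
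\end{thebibliography}

\end{document}
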